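\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Per}{{\rm Per}}
\newcommand{\lip}{{\rm lip}\,}
\newcommand{\dist}{{\rm dist}}
\newcommand{\CD}{{\sf CD}}
\newcommand{\AVR}{{\sf AVR}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\fr}{\hfill$\blacksquare$}

\title[Rigidity and stability for P\'olya-Szeg\H{o} inequalities]{Rigidity and optimal stability for P\'olya-Szeg\H{o} rearrangement inequalities in metric spaces}
\author{Claude}
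\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Nobili and Violo proved that an isoperimetric inequality on a metric measure space implies a P\'olya-Szeg\H{o} inequality. We show that, with no further assumption on the space, it also determines the equality cases and yields a remainder term. The remainder measures how far the superlevel sets are from lying in concentric balls, and it is optimal up to a constant for every strictly decreasing profile. Under the Sobolev-to-Lipschitz property alone, non-degenerate extremals are radial. No description of the isoperimetric sets is used.

Under Ricci lower bounds we obtain two-sided estimates. In particular, on every $\CD(0,N)$ space with Euclidean volume growth and $N>2$, branching or not, we bound the $L^1$-distance from a radial function with the sharp exponent $1/N$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
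\tableofcontents

\section{Introduction}
The decreasing rearrangement of a function has no more Dirichlet energy than the function itself. This is the P\'olya-Szeg\H{o} inequality \cite{PS}, and in $\R^n$ its equality cases are well understood. Brothers and Ziemer \cite{BZ} proved that an extremal is radial if its rearrangement has almost no critical points; see also \cite{FV}. Cianchi and Fusco \cite{CF} and Burchard and Ferone \cite{BF} bounded the asymmetry of an arbitrary extremal by the size of its critical set. Stability estimates for almost extremals were obtained by Cianchi, Esposito, Fusco and Trombetti \cite{CEFT}, and for log-concave functions in \cite{BCFP}.

The inequality itself only requires an isoperimetric inequality. After earlier work in metric spaces such as \cite{MM,MS}, Nobili and Violo \cite{NV} proved it in this generality. They also extended the Brothers-Ziemer theorem, under much stronger assumptions. As in the Euclidean proofs, they first identify each superlevel set as a ball through the equality cases of the isoperimetric inequality, and then compare the centres. This confines the argument to spaces whose isoperimetric sets are known.

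We show that the first step can be avoided. Our goals are:
\begin{itemize}
\item to characterize the equality cases in \cite[Theorem 1.1]{NV} and to add an optimal remainder to it, on arbitrary metric measure spaces;
\item to estimate, under Ricci lower bounds, the distance of an almost extremal from a radial function.
\end{itemize}

\subsection{A general rigidity and stability theory}
Let $(\X,\sfd,\mm)$ be a metric measure space, $\Omega\subset\X$ open and $p\in(1,\infty)$. As in \cite{NV}, the target of the rearrangement is an open interval $I$ with a measure $\omega=g\,\d s$, where $g\colon I\to(0,\infty)$ is continuous, $G(s):=\omega((-\infty,s))$ is finite on $I$ and $\mm(\Omega)\le\omega(I)$. We put $\cI:=g\circ G^{-1}$. Suprema and infima of functions on $\Omega$ are essential ones. Our standing assumption is the following.

\medskip\noindent
{\bf (H)} \emph{The function $u\in W^{1,p}_{loc}(\Omega)$ is non-constant, $\int_\Omega|Du|^p\,\d\mm<\infty$, and $\mu(t):=\mm(\{u>t\})$ is finite for $t\in T:=(\inf u,\sup u)$. Every Borel set $E$ of positive measure contained in some $\{u>t\}$, $t\in T$, satisfies}
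\begin{equation}\label{iso}
\Per(E,\Omega)\ge\cI(\mm(E)).
\end{equation}

The constant ${\sf C}$ that appears in \cite{NV} in front of $\cI$ is absorbed by replacing $g$ with ${\sf C}g({\sf C}\,\cdot)$. Let $u^*$ be the decreasing rearrangement of $u$, defined on the initial subinterval $\Omega^*$ of $I$ of measure $\mm(\Omega)$. Then \cite[Theorem 1.1]{NV} states that the \emph{deficit}
\[
\delta(u):=\int_\Omega|Du|^p\,\d\mm-\int_{\Omega^*}|(u^*)'|^p\,\d\omega
\]
is non-negative. The \emph{model radius} of $\{u>t\}$ is $r(t):=G^{-1}(\mu(t))$, and we set
\[
R_0:=\lim_{t\uparrow\sup u}r(t),\qquad R:=\lim_{t\downarrow\inf u}r(t).
\]
We extend $u^*$ by $\sup u$ on $(-\infty,R_0]$ and by $\inf u$ on $[R,\infty)$. Thus $R_0>\inf I$ exactly when $u$ has a \emph{flat top}, that is $\mm(\{u=\sup u\})>0$. We define $\psi(t):=-1/r'(t)$ at the points $t\in T$ where $r$ has a finite non-zero derivative, and $\psi:=0$ elsewhere. This is the slope of $u^*$ at height $t$.

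If $\inf I$ is finite we translate $I$ so that $\inf I=0$, and we define the \emph{asymmetry}
\[
\cA(u):=\inf\Big\{a\ge0\ :\ \exists\,x_0\in\overline\Omega\ \text{ with }\ \mm\big(\{u>t\}\cap B_{r(t)}(x_0)\big)\ge G(r(t)-a)\ \ \forall\,t\in T\Big\}.
\]
In words, the superlevel sets lie in concentric balls of the model radii, up to the volume of a shell of thickness $a$. In $\R^n$, $\cA(u)$ is comparable to $\inf_{x_0}\sup_t|\{u>t\}\triangle B_{r(t)}(x_0)|/r(t)^{n-1}$. Finally, (SL) denotes the Sobolev-to-Lipschitz property: every $v\in W^{1,p}_{loc}(\Omega)$ with $|Dv|\le1$ has a $1$-Lipschitz representative.

\begin{theorem}\label{thm:equality}
Assume {\rm(H)}. Then $\delta(u)=0$ if and only if $|Du|=\psi\circ u$ $\mm$-a.e. In this case:
\begin{itemize}
\item[{\rm i)}] $\{u>t\}$ attains equality in \eqref{iso} for a.e.\ $t\in T$.
\item[{\rm ii)}] If $\inf I=0$, then $\cA(u)\le|\{s\in(0,R):(u^*)'(s)=0\}|$. If this set is negligible, then $u\le u^*\circ\sfd_{x_0}$ $\mm$-a.e.\ for some $x_0\in\overline\Omega$. If {\rm(SL)} holds too, then
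\[
u=u^*\circ\sfd_{x_0}\quad\mm\text{-a.e.},\qquad\mm(\Omega\cap B_s(x_0))=G(s)\quad\forall\,s\in(0,R).
\]
\item[{\rm iii)}] Let $I$ be arbitrary, and assume {\rm(SL)} and $(u^*)'\ne0$ a.e.\ in $(R_0,R)$. Given $s_0\in I\cap[R_0,R)$, let $A$ be the support of the restriction of $\mm$ to $\{u\ge u^*(s_0)\}$. Then $u=u^*(s_0+\dist(\cdot,A))$ $\mm$-a.e.\ in $\Omega\setminus A$.
\end{itemize}
\end{theorem}

The radiality result \cite[Theorem 4.4]{NV} assumes (SL), a doubling measure, a Poincar\'e inequality, that all sets attaining equality in \eqref{iso} are balls of the model radius, and that geodesics from their centres extend. Item ii) keeps only (SL). This cannot be dropped, as the distance $\log(1+|x-y|)$ on $\R^n$ shows.

On the other hand, \cite{NV} allows a flat top. In that case iii) with $s_0=R_0$ reduces the question to the shape of the top: if it is a ball $B_{R_0}(x_0)$ in a length space, then $u=u^*\circ\sfd_{x_0}$. In general radiality can fail, see Remark \ref{rem:top}. Item iii) also covers weights such as the Gaussian. A conclusion of a similar type is reached in \cite{BS} for a different object, the function whose level sets define the rearrangement in Talenti's framework.

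We turn to stability. Let $\inf I=0$ and $R<\infty$. We need a mild condition on the weight: for some $N,\Theta\ge1$,
\begin{equation}\label{W}
g(s)\le\Theta\Big(\frac s\sigma\Big)^{N-1}g(\sigma)\quad(0<\sigma\le s<R),\qquad G(s)\le\Theta s\,g(s)\quad(0<s<R/2).
\end{equation}
It holds with $\Theta=1$ for $s^{N-1}$ and $\sin^{N-1}s$, and with some $\Theta$ whenever $g$ is comparable to $s^{N-1}$ on $(0,R)$. Arbitrary weights are treated in Remark \ref{rem:weights}. The relevant modulus is
\begin{equation}\label{eta}
\eta_{u^*}(\delta):=\sup\Big\{\int_0^R\eps\,\d s\ :\ 0\le\eps\le1,\ \int_0^R\eps^2|(u^*)'|^p\,\d\omega\le\delta\Big\},
\end{equation}
where $\eps$ ranges over Borel functions on $(0,R)$.

\begin{theorem}\label{thm:stability}
Assume {\rm(H)}, $\inf I=0$, $R<\infty$ and \eqref{W}. There is $K=K(p,N,\Theta)$ such that
\[
\cA(u)\le K\,\eta_{u^*}(\delta(u)).
\]
Consequently
\[
\int_\Omega|Du|^p\,\d\mm\ge\int_{\Omega^*}|(u^*)'|^p\,\d\omega+\inf\Big\{\int_0^R\eps^2|(u^*)'|^p\,\d\omega\ :\ 0\le\eps\le1,\ \int_0^R\eps\,\d s\ge\frac{\cA(u)}{2K}\Big\}.
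\]
\end{theorem}

Nothing is assumed on the space beyond \eqref{iso}, and no non-degeneracy is assumed on $u$. If $R=\infty$, the theorem applies to each $u\vee t$, $t\in T$, whose deficit is at most $\delta(u)$. To read off rates, note that by the Cauchy-Schwarz inequality
\[
\eta_{u^*}(\delta)\le\tau+\Big(\delta\int_\tau^R\frac{\d s}{g\,|(u^*)'|^p}\Big)^{1/2},\qquad\forall\,\tau\in(0,R).
\]
For instance, if $g|(u^*)'|^p$ is comparable to $s^{\nu-1}$, then as $\delta\to0$ we get the rate $\delta^{1/\nu}$ for $\nu>2$, $(\delta\log\frac1\delta)^{1/2}$ for $\nu=2$, and $\delta^{1/2}$ for $0<\nu<2$. The modulus is optimal profile by profile, already in Euclidean space.

\begin{theorem}\label{thm:optimal}
Let $n\ge2$, $g(s)=n\omega_ns^{n-1}$ and $R<\infty$. Let $U$ be locally absolutely continuous on $(0,\infty)$, strictly decreasing on $(0,R]$ and zero on $[R,\infty)$, with $\int|U'|^p\,\d\omega<\infty$. For every $\delta\ge0$ there is $u\in W^{1,p}(\R^n)$ with
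\[
u^*=U,\qquad\delta(u)\le\delta,\qquad\cA(u)\ge c(n,p)\,\eta_U(\delta).
\]
\end{theorem}

The idea behind Theorems \ref{thm:equality} and \ref{thm:stability} is as follows. It is classical that \eqref{iso} forces balls to grow at least as fast as in the model. We show that the same is true of the intersections $\{u>u^*(s)\}\cap B_s(x_0)$, up to an error controlled by the deficit. As they are contained in sets of at most the model volume, they must almost fill them. The observation that $r\circ u$ has unit gradient for non-degenerate extremals is taken from \cite{FV}; see also \cite{BF}.

\subsection{The theory under Ricci lower bounds}
The asymmetry $\cA$ is one-sided, since the balls $B_{r(t)}(x_0)$ may be much larger than the superlevel sets. In general this is unavoidable, see Remark \ref{rem:onesided}. A lower Ricci bound excludes it. We take $\Omega=\X$, $N\in(1,\infty)$ and one of the two settings of \cite[Theorems 1.2 and 1.3]{NV}:
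\begin{itemize}
\item[(a)] $\X$ is a $\CD(0,N)$ space with $\AVR(\X):=\lim_{s\to\infty}\mm(B_s(x))/(\omega_Ns^N)>0$, and $g(s)=N\omega_N\AVR(\X)s^{N-1}$ on $(0,\infty)$;
\item[(b)] $\X$ is an essentially non-branching $\CD(N-1,N)$ space with $\mm(\X)=1$, and $g$ is the probability density on $(0,\pi)$ proportional to $\sin^{N-1}$.
\end{itemize}
In these settings \eqref{iso} holds for all sets of finite measure, by \cite{BK} and \cite{CMo} respectively; see \cite[Theorems 5.1 and 5.2]{NV}. We denote by $u_{x_0}$ the radial function whose superlevel set $\{u_{x_0}>t\}$ is the ball centred at $x_0$ of measure $\mu(t)$, for $t\in T$.

\begin{theorem}\label{thm:ricci}
In setting {\rm(a)} or {\rm(b)}, let $u$ satisfy {\rm(H)}. There is $K=K(p,N)$ such that:
\begin{itemize}
\item[{\rm i)}] If $\delta(u)=0$ and $(u^*)'\ne0$ a.e.\ in $(0,R)$, then $u=u^*\circ\sfd_{x_0}$ for some $x_0\in\X$, and $\mm(B_s(x_0))=G(s)$ for all $s\in I$.
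\item[{\rm ii)}] If $R<\infty$ and $\eta:=\eta_{u^*}(\delta(u))$, there is $x_0\in\X$ with
\begin{align}
\mm\big(\{u>t\}\triangle\{u_{x_0}>t\}\big)&\le K\frac{\eta}{r(t)}\,\mu(t),&&t\in T,\label{twosided}\\
G(s)\le\mm(B_s(x_0))&\le\Big(1+K\frac\eta s\Big)G(s),&&K\eta<s\le R.\label{cone}
\end{align}
\item[{\rm iii)}] In setting {\rm(a)}, if $R<\infty$ and $N>2$, the same point satisfies for every $\lambda>0$
\begin{equation}\label{L1}
\|u-u_{x_0}\|_{L^1}\le K\|Du\|_{L^1}\left(\frac{\omega(\{s\in(0,R):|(u^*)'(s)|\le\lambda\})+\lambda^{-p}\delta(u)}{\AVR(\X)}\right)^{1/N}.
\end{equation}
\end{itemize}
\end{theorem}

In setting (a) the space may branch. Estimate \eqref{twosided} is optimal by Theorem \ref{thm:optimal}, and the exponent in \eqref{L1} is optimal for every integer $N\ge3$ by Remark \ref{rem:exponent}. We know of no earlier bound for the asymmetry of $u$ in terms of its deficit on $\CD$ spaces. The remainders in \cite[Theorems 1.2 and 5.5]{NV} involve the diameter of the space and the asymmetry of a domain in a convex cone. The estimates of \cite{CMM} concern sets, and those of \cite{FaV} concern the distribution of almost extremals of functional inequalities.

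Our results stop short in one respect. The modulus \eqref{eta} counts a flat top as degenerate, whereas \cite{BZ,CEFT,NV} do not. For extremals on essentially non-branching spaces, this case is recovered by combining Theorem \ref{thm:equality} iii) with the isoperimetric rigidity of \cite{CMM,CMa,PR}. On branching spaces we do not prove that a flat top is a ball.

\section{Preliminaries: calculus on metric measure spaces}
We adopt the definitions of \cite[Section 2]{NV}. Thus $(\X,\sfd)$ is complete and separable, $\mm$ has full support and is finite on bounded sets, and $|Dv|$ is the minimal $p$-weak upper gradient. We write $\Per(E)$ for $\Per(E,\Omega)$, which is lower semicontinuous under $L^1_{loc}$ convergence. Balls are open and $|Z|$ is the Lebesgue measure of $Z$.

The space $W^{1,p}_{loc}(\Omega)$ is a lattice and contains the $1$-Lipschitz functions, which satisfy $|Dv|\le1$. We have $|Dv|=|Dw|$ a.e.\ on $\{v=w\}$, and $|Dv|=0$ a.e.\ on $v^{-1}(Z)$ if $|Z|=0$. The chain rule $|D(\varphi\circ v)|=|\varphi'|(v)|Dv|$ holds for Lipschitz $\varphi$, see \cite{GP}. It also holds for absolutely continuous $\varphi$ when the right-hand side is in $L^p_{loc}$, see \cite[Lemma 4.5]{NV}.

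The total variation of $v\in W^{1,p}_{loc}(\Omega)$ is at most $|Dv|\mm$. Hence the coarea formula \cite{AD}, applied to $a\vee v\wedge b$, gives
\begin{equation}\label{coarea}
\int_a^b\Per(\{v>t\})\,\d t\le\int_{\{a<v<b\}}|Dv|\,\d\mm,\qquad a<b,
\end{equation}
and the same holds for sublevel sets. We also need a standard estimate for cutting a set with a ball.

\begin{lemma}\label{lem:cut}
Let $F\subset\Omega$ have finite measure and finite perimeter, let $x\in\X$ and $V(s):=\mm(F\cap B_s(x))$. If $V$ is differentiable at $s>0$, then
\[
\Per(F\cap B_s(x))+\Per(F\setminus B_s(x))\le\Per(F)+2V'(s).
\]
\end{lemma}
\begin{proof}
Take locally Lipschitz $v_j\colon\Omega\to[0,1]$ converging to $\chi_F$ in $L^1_{loc}$ and a.e., with $\int\lip v_j\,\d\mm\to\Per(F)$. For $\tau>0$ let $w:=1\wedge(s+\tau-\sfd_x)^+/\tau$. Then
\[
\lip(wv_j)+\lip((1-w)v_j)\le\lip v_j+2v_j\,\lip w.
\]
So the total variations of $w\chi_F$ and $(1-w)\chi_F$ add up to at most $\Per(F)+\frac2\tau\mm(F\cap\{s\le\sfd_x\le s+\tau\})$. Let $\tau\to0$ and use lower semicontinuity.
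\end{proof}

\section{Decreasing rearrangement and the deficit}
From now on (H) is in force and $U:=u^*$, so that $U(s)=\inf\{t\in T:r(t)<s\}$ on $(R_0,R)$. On $T$, the image of the Lebesgue measure under $U$ is the Stieltjes measure $-\d r$. The images of $\mm$ under $u$ and of $\omega$ under $U$ both equal $-\d\mu$. Functions on $T$ are extended by zero.

\begin{lemma}\label{lem:profile}
We have $\psi>0$ a.e.\ in $T$, so $r$ is strictly decreasing. The function $U$ is locally absolutely continuous in $\Omega^*$, with $U'=-\psi\circ U$ a.e. For every Borel $\varphi\colon T\to[0,\infty)$,
\begin{equation}\label{chain}
\int\varphi(u)\psi(u)\,\d\mm=\int_T\varphi\,g(r)\,\d t\le\int_T\varphi(t)\Per(\{u>t\})\,\d t\le\int\varphi(u)|Du|\,\d\mm.
\end{equation}
\end{lemma}
\begin{proof}
The first inequality is \eqref{iso}. The second follows from \eqref{coarea}, since the image of $|Du|\mm$ under $u$ is locally finite on $T$.

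Let $T'$ be the set where $r$, equivalently $\mu=G\circ r$, has a finite derivative. The singular parts of $\d r$ and $\d\mu$ do not charge $T'$, so
\begin{equation}\label{ac}
-\d r=|r'|\,\d t,\qquad-\d\mu=g(r)|r'|\,\d t\qquad\text{on }T'.
\end{equation}
In particular $Z:=\{t\in T':r'(t)=0\}$ satisfies $\mm(u^{-1}(Z))=0$. The two inequalities with $\varphi=\chi_Z$ then give $|Z|=0$, that is $\psi>0$ a.e. Now \eqref{ac} yields the equality in \eqref{chain}, and also $\psi\,(-\d r)=\d t$ on $T$. Since $\psi$ vanishes at every value that $U$ takes on an interval, for $s<s'$ in $\Omega^*$ we get
\[
U(s)-U(s')=\int_{(U(s'),U(s))}\psi\,(-\d r)=\int_s^{s'}\psi(U(\sigma))\,\d\sigma.\qedhere
\]
\end{proof}

It follows that $U(r(t))=t$ for $t\in T$, and that $U(s)>t$ if and only if $s<r(t)$. For $s\in(R_0,R)$ we have $U(s)\in T$ and $r(U(s))\le s$, with equality if $\psi(U(s))>0$.

For $a,b\ge0$ let $\Phi(a,b):=a^p-b^p-pb^{p-1}(a-b)$. This is non-negative and vanishes only for $a=b$.

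\begin{proposition}\label{prop:deficit}
We have $\int_{\Omega^*}|U'|^p\,\d\omega=\int_\Omega\psi(u)^p\,\d\mm<\infty$ and
\[
\delta(u)\ge\int_\Omega\Phi(|Du|,\psi(u))\,\d\mm+p\int_T\psi^{p-1}\big(\Per(\{u>t\})-g(r(t))\big)\,\d t\ge0.
\]
\end{proposition}
\begin{proof}
The identity follows from Lemma \ref{lem:profile} and equimeasurability. Let $Y$ be a relatively compact Borel subset of $T$ on which $\psi$ is bounded. By \eqref{chain} with $\varphi=\chi_Y\psi^{p-1}$ and H\"older's inequality, $\int_{u^{-1}(Y)}\psi(u)^p\,\d\mm\le\int|Du|^p\,\d\mm$. Hence $\psi(u)\in L^p$, and all the terms in
\[
\delta(u)=\int\Phi(|Du|,\psi(u))\,\d\mm+p\int\psi(u)^{p-1}\big(|Du|-\psi(u)\big)\,\d\mm
\]
are finite. Apply \eqref{chain} with $\varphi=\psi^{p-1}$ to the last term.
\end{proof}

We next measure by how much $|Du|$ exceeds $\psi(u)$ on each level set. The image of $(|Du|-\psi(u))^+\mm$ under $u$ is locally finite and absolutely continuous on $T$, because $|Du|$ vanishes on preimages of null sets. The image of $\psi(u)\mm$ is $g(r)\,\d t$. So there is a Borel function $e\colon T\to[0,\infty)$ with
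\begin{equation}\label{excess}
\int\varphi(u)\big(|Du|-\psi(u)\big)^+\d\mm=\int\varphi(u)\,e(u)\,\psi(u)\,\d\mm=\int\varphi(U)\,e(U)\,|U'|\,\d\omega
\end{equation}
for all Borel $\varphi\ge0$ on $T$. For $s\in I$ with $s<R$ we define
\[
\eps_u(s):=\begin{cases}1\wedge e(U(s))&\text{if }\psi(U(s))>0,\\1&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:eps}
There is $C_p\ge1$, depending only on $p$, such that $\int\eps_u^2|U'|^p\,\d\omega\le C_p^2\,\delta(u)$. In particular, if $\inf I=0$ and $R<\infty$,
\begin{equation}\label{epseta}
\int_0^R\eps_u\,\d s\le C_p\,\eta_U(\delta(u)).
\end{equation}
Moreover $\Per(\{u>U(s)\})\le2g(s)$ for a.e.\ $s$ with $\eps_u(s)<1$.
\end{lemma}
\begin{proof}
On $\{\psi(u)>0\}$ set $y:=(|Du|/\psi(u)-1)^+$, and let $y:=0$ elsewhere. The convex function $x\mapsto\Phi(1+x,1)$ has second derivative at least $p(p-1)/2$ on $[0,1]$. Therefore
\[
\Phi(|Du|,\psi(u))\ge\tfrac{p(p-1)}4\,\psi(u)^p\,(y\wedge y^2).
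\]
Let $\kappa:=1\wedge e$ and $J:=\int\kappa(u)^2\psi(u)^p\,\d\mm=\int\eps_u^2|U'|^p\,\d\omega<\infty$. We use \eqref{excess} with $\varphi=\kappa\psi^{p-1}$, the inequality $\kappa y\le(y\wedge y^2)+\kappa^2/2$ and Proposition \ref{prop:deficit}:
\[
J\le\int\kappa(u)e(u)\psi(u)^p\,\d\mm=\int\kappa(u)\,y\,\psi(u)^p\,\d\mm\le\frac{4\,\delta(u)}{p(p-1)}+\frac J2.
\]
This proves the first claim. Then $\eps_u/C_p$ is admissible in \eqref{eta}, which gives \eqref{epseta}.

By \eqref{chain} and \eqref{excess}, $\Per(\{u>t\})\le(1+e(t))g(r(t))$ for $t$ outside a null set $Z$. By the equality in \eqref{chain}, $\psi(U(s))=0$ for a.e.\ $s\in U^{-1}(Z)$. The last claim follows.
\end{proof}

\section{Rigidity and stability: metric spaces}
\subsection{A growth inequality}
Given a $1$-Lipschitz function $\phi\colon\Omega\to\R$, set for $s\in(R_0,R)$
\[
V(s):=\mm\big(\{u>U(s)\}\cap\{\phi<s\}\big)\le G(s).
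\]
Where $V(s)>0$, set $\rho(s):=G^{-1}(V(s))\le s$. Both functions are non-decreasing, so $\rho(s')-\rho(s)\ge\int_s^{s'}\rho'$ for $s<s'$. The next proposition is the main tool of the paper.

\begin{proposition}\label{prop:growth}
For a.e.\ $s\in(R_0,R)$ with $V(s)>0$ and $U'(s)\ne0$,
\begin{equation}\label{growth}
\rho'(s)\ge1-e(U(s))\,\frac{g(s)}{g(\rho(s))}.
\end{equation}
Consequently, if $\Lambda\ge1$, then $\rho'\ge1-\Lambda\eps_u$ a.e.\ on the set where $V>0$ and $g\le\Lambda\,g\circ\rho$.
\end{proposition}
\begin{proof}
We may assume that $V$ is differentiable at $s$, and that $s$ is a Lebesgue point of the locally integrable functions $\psi(U)$ and $e(U)\psi(U)g$. We may also assume that $q:=\psi(t)>0$, where $t:=U(s)$. Then $r(t)=s$ and $r'(t)=-1/q$. Consider
\[
k:=\max\Big\{\phi,\ s+\frac{t-u}q\Big\}\in W^{1,p}_{loc}(\Omega).
\]
We have $\{k<s+\tau\}=\{\phi<s+\tau\}\cap\{u>t-q\tau\}$. For small $\tau>0$ let $\tau':=\max\{\tau,\,r(t-q\tau)-s\}=\tau+o(\tau)$. Then
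\[
\mm(\{k<s\})=V(s),\qquad\mm(\{k<s+\tau\})\le V(s+\tau').
\]
The sets $\{k<\sigma\}$ with $s<\sigma<s+\tau$ are admissible in \eqref{iso}. By \eqref{coarea} and the continuity of $\cI$,
\begin{equation}\label{lower}
\tau\,\cI(V(s))+o(\tau)\le\int_{\{s<k<s+\tau\}}|Dk|\,\d\mm.
\end{equation}
Where $k=\phi$ we have $|Dk|\le1$. At the other points of $\{s<k<s+\tau\}$ we have $t-q\tau<u<t$ and
\[
|Dk|=\frac{|Du|}q\le1+\frac{(|Du|-\psi(u))^++|\psi(u)-q|}q.
\]
Now $\{t-q\tau<U<t\}\subset(s,s+\tau')$. By \eqref{excess} and equimeasurability, the right-hand side of \eqref{lower} is at most
\[
V(s+\tau')-V(s)+\frac1q\int_s^{s+\tau'}\big(e(U)\psi(U)+|\psi(U)-q|\big)g\,\d\sigma=\tau\big(V'(s)+e(t)g(s)\big)+o(\tau).
\]
Hence $\cI(V(s))\le V'(s)+e(t)g(s)$. This is \eqref{growth}, because $\cI(V)=g(\rho)$ and $V'=g(\rho)\rho'$. For the last claim, use \eqref{growth} where $\eps_u<1$ and $\rho'\ge0$ where $\eps_u=1$.
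\end{proof}

\subsection{Equality cases}
\begin{proof}[Proof of Theorem \ref{thm:equality}]
The characterization of equality and item i) follow from Proposition \ref{prop:deficit}. Let now $\delta(u)=0$. We can take $e=0$, so for every choice of $\phi$
\begin{equation}\label{growth0}
\rho'\ge1\qquad\text{a.e.\ on }\{V>0\}\cap\{U'\ne0\}.
\end{equation}

\noindent\textsc{Preliminary step}. Assume (SL) and $U'\ne0$ a.e.\ in $(R_0,R)$. Then $-\d r$ does not charge $\{\psi=0\}$, so $r$ is locally absolutely continuous by \eqref{ac}. For $a<b$ in $T$, the chain rule and $|Du|=\psi(u)$ give $|D(r(a\vee u\wedge b))|\le1$. So $r(a\vee u\wedge b)$ has a $1$-Lipschitz representative. Let $a\downarrow\inf u$ and $b\uparrow\sup u$, and set $r(\sup u):=R_0$, $r(\inf u):=R$. The limit $r\circ u$ is finite on a set of positive measure. It therefore agrees a.e.\ with a $1$-Lipschitz function $f$, which extends to $\overline\Omega$, and $u=U\circ f$.

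\smallskip\noindent\textsc{Proof of} ii). Let $Z:=\{s\in(0,R):U'(s)=0\}$, which contains $(0,R_0)$. Take $s_j\downarrow R_0$ and $x_j$ in the support of the restriction of $\mm$ to $\{u>U(s_j)\}$. For $\phi=\sfd_{x_j}$ we have $V>0$ on $[s_j,R)$. Integrating \eqref{growth0} gives
\begin{equation}\label{xj}
\mm\big(\{u>U(s)\}\cap B_s(x_j)\big)\ge G\big(s-|Z|-(s_j-R_0)\big),\qquad s\in(R_0,R),
\end{equation}
the case $s<s_j$ being trivial. Choosing $s=r(t)$ and letting $j\to\infty$ we get $\cA(u)\le|Z|$.

Suppose $|Z|=0$, so that $R_0=0$. Fix $s\in(0,R)$. By \eqref{xj}, for large $j$ the ball $B_s(x_j)$ contains more than half of $\{u>U(s)\}$, so any two such balls meet. As $s$ is arbitrary, $(x_j)$ is a Cauchy sequence. Let $x_0\in\overline\Omega$ be its limit. By \eqref{xj}, $\{u>t\}\subset\{\sfd_{x_0}\le r(t)\}$ up to a null set, for every $t\in T$. Since $r$ is strictly decreasing, it follows that $\{u>t\}\subset B_{r(t)}(x_0)=\{U\circ\sfd_{x_0}>t\}$ up to a null set. Thus $u\le U\circ\sfd_{x_0}$.

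If (SL) holds, then $0\le f(x_j)\le s_j$. Hence $f(x_0)=0$ and $f\le\sfd_{x_0}$, which gives $u\ge U\circ\sfd_{x_0}$. The volume identity follows from equimeasurability.

\smallskip\noindent\textsc{Proof of} iii). Let $\phi:=s_0+\dist(\cdot,A)$. Since $f\le s_0$ on $A$, we have $f\le\phi$ and so $u\ge U\circ\phi$. For $s\in(s_0,R)$ we have $V(s)\ge\mm(\{u\ge U(s_0)\})=G(s_0)$, and \eqref{growth0} gives $\rho(s)\ge s$. So $\{u>U(s)\}\subset\{\phi<s\}$ up to a null set. This means that $u\le U\circ\phi$ a.e.\ on $\{u<U(s_0)\}$, hence a.e.\ on $\Omega\setminus A$.
\end{proof}

\subsection{Stability}
When the deficit is positive, the centre $x_0$ has to be chosen with more care. The following is a version of Almgren's nucleation lemma (cf.\ \cite[Lemma 29.10]{Ma}) that does not use a doubling property.

\begin{lemma}\label{lem:nucleation}
Under the assumptions of Theorem \ref{thm:stability}, let $E=\{u>t\}$ with $t\in T$, let $s_0=r(t)$, and suppose $\Per(E)\le2g(s_0)$. Then there is $x_0\in\overline\Omega$ with
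\[
\mm(E\cap B_{s_0}(x_0))\ge G(cs_0),\qquad c:=(8N\Theta^2)^{-1}.
\]
\end{lemma}
\begin{proof}
The first condition in \eqref{W} gives $G(s_0)\ge s_0g(s_0)/(N\Theta)$, so
\[
\lambda:=2\Per(E)/\mm(E)\le4N\Theta/s_0.
\]
The Borel subsets of $E$, modulo null sets, form a complete metric space for the distance $\mm(F\triangle F')$, and $\Per$ is lower semicontinuous on it. By Ekeland's principle \cite{E} there is $F\subset E$ with
\[
\Per(F)+\lambda\,\mm(E\setminus F)\le\Per(E),\qquad\Per(F)\le\Per(F')+\lambda\,\mm(F\triangle F')\quad\forall\,F'\subset E.
\]
The first inequality gives $\mm(F)\ge\mm(E)/2>0$. Take $x_0$ in the support of the restriction of $\mm$ to $F$, and write $\mm(F\cap B_s(x_0))=G(z(s))$ with $z(s)>0$. By \eqref{iso}, Lemma \ref{lem:cut} and the second inequality with $F'=F\setminus B_s(x_0)$,
\[
g(z)\le\Per(F\cap B_s(x_0))\le\lambda G(z)+2g(z)z'\qquad\text{for a.e.\ }s>0.
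\]
As long as $z\le cs_0$, the second condition in \eqref{W} gives $\lambda G(z)\le4N\Theta^2c\,g(z)=g(z)/2$, and so $z'\ge1/4$. Therefore $z(s_0)\ge z(4cs_0)\ge cs_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Set $\Lambda:=\Theta(4/c)^{N-1}$ and $L:=2\Lambda/c$. By \eqref{epseta}, it suffices to show that $\cA(u)\le2L\beta$ for every $\beta>\int_0^R\eps_u\,\d s$. Since $\cA(u)\le R$, we may assume $2L\beta<R$.

We have $|\{\eps_u=1\}|<\beta$. By Lemma \ref{lem:eps} there is $s_0\in(L\beta,2L\beta)$ with $\eps_u(s_0)<1$ and $\Per(\{u>U(s_0)\})\le2g(s_0)$. Note that $r(U(s_0))=s_0$. Let $x_0$ be given by Lemma \ref{lem:nucleation} and take $\phi=\sfd_{x_0}$, so that $\rho(s_0)\ge cs_0$. We claim that
\begin{equation}\label{claim}
\rho(s)\ge s-s_0+\tfrac c2s_0,\qquad\forall\,s\in[s_0,R).
\end{equation}
Observe that the right-hand side is at least $cs/2$.

The claim holds at $s_0$. Suppose that it holds on $[s_0,s_1]$. For $s\in[s_0,2s_1]$ with $s<R$, monotonicity gives $cs/4\le\rho(s)\le s$, and hence $g(s)\le\Lambda g(\rho(s))$ by \eqref{W}. For these $s$, Proposition \ref{prop:growth} yields
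\[
\rho(s)\ge cs_0+s-s_0-\Lambda\beta\ge s-s_0+\tfrac c2s_0,
\]
because $\Lambda\beta=cL\beta/2\le cs_0/2$. So \eqref{claim} follows by induction.

Taking $s=r(t)$ we obtain $\mm(\{u>t\}\cap B_{r(t)}(x_0))\ge G(r(t)-s_0)$ whenever $r(t)\ge s_0$. For $r(t)<s_0$ this is trivial. Thus $\cA(u)\le s_0\le2L\beta$, and the first assertion holds with $K=2LC_p$.

If $\cA(u)>0$, then $\cA(u)/(2K)<\eta_U(\delta(u))$. So some $\eps$ admissible in \eqref{eta} with $\delta=\delta(u)$ has $\int_0^R\eps\,\d s\ge\cA(u)/(2K)$. This is the second assertion, which is trivial if $\cA(u)=0$.
\end{proof}

\begin{remark}[Arbitrary weights]\label{rem:weights}
Without any condition on $g$ or $I$, there is a quantitative form of Theorem \ref{thm:equality} iii). Let $A=\{u>t_0\}$ with $t_0\in T$, or let $A$ be a flat top, and write $\mm(A)=G(s_0)$. Fix $s_1\in(s_0,R)$ and let $\Lambda:=\max\{g(s)/g(\sigma):s_0\le\sigma\le s\le s_1\}$. Define $\eta'$ by \eqref{eta}, with $\delta=\delta(u)$ and $(s_0,s_1)$ in place of $(0,R)$. For $\phi=s_0+\dist(\cdot,A)$ we have $s_0\le\rho(s)\le s$ when $s>s_0$. Proposition \ref{prop:growth} and Lemma \ref{lem:eps} then give
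\[
\mm\big(\{u>t\}\cap\{\dist(\cdot,A)<r(t)-s_0\}\big)\ge G\big(r(t)-C_p\Lambda\eta'\big)
\]
whenever $s_0<r(t)<s_1$.\fr
\end{remark}

\section{Rigidity and stability: Ricci lower bounds}
In both settings (a) and (b), $\X$ is a $\CD(0,N)$ space and satisfies (SL), see \cite[Section 4.1.3]{G}. By the Bishop-Gromov inequality \cite{S}, the ratio $\mm(B_s(x))/G(s)$ is non-increasing on $I$. It tends to $1$ as $s\to\sup I$. Moreover $s\mapsto\mm(B_s(x))$ is continuous and tends to $0$ as $s\to0$, so $u_{x_0}$ is well defined.

We use two results of Rajala \cite[Theorems 1.3 and 1.4]{R}, which do not require non-branching. Below, $\pi$ is a probability measure on constant speed geodesics $\gamma\colon[0,1]\to\X$, $\pi_t$ is the law of $\gamma_t$, and $A_0,A_1$ are bounded Borel sets of positive measure.
\begin{itemize}
\item[(T1)] There is $\pi$ with $\pi_i=\mm|_{A_i}/\mm(A_i)$ for $i=0,1$, and $\pi_t\le\mm/\min\{\mm(A_0),\mm(A_1)\}$ for all $t$.
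\item[(T2)] For $x\in\X$ there is $\pi$ with $\pi_0=\delta_x$, $\pi_1=\mm|_{A_1}/\mm(A_1)$, and $\pi_t\le t^{-N}\mm/\mm(A_1)$ for $t>0$.
\end{itemize}
On a time interval $[t_0,1]$ where these densities are bounded, $\pi$ is a test plan. So by \cite{AGS} each $v\in W^{1,p}_{loc}(\X)$ satisfies $|v(\gamma_1)-v(\gamma_{t_0})|\le\int_{t_0}^1|Dv|(\gamma_t)|\dot\gamma|\,\d t$ for $\pi$-a.e.\ $\gamma$. We use this, in the spirit of the segment inequality of Cheeger and Colding \cite{CC}, one dyadic scale at a time.

\begin{proof}[Proof of Theorem \ref{thm:ricci}]
For i), Theorem \ref{thm:equality} ii) gives $u=U\circ\sfd_{x_0}$ and $\mm(B_s(x_0))=G(s)$ for small $s$. The Bishop-Gromov inequality extends this identity to all $s\in I$.

We prove ii). If $\eta=0$, then $\delta(u)=0$ and $U'\ne0$ a.e.\ in $(0,R)$, so i) applies. Let $\eta>0$. Multiplying $\mm$ and $g$ by the same constant changes neither $r$ nor $\eta$, so we may assume that $g(s)$ is $s^{N-1}$ or $\sin^{N-1}s$. Then $g(s)\le s^{N-1}$ and $G(s)\ge s^N/C$ for $s\le R$. Here and below $C,C_1$ depend only on $N$.

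By Theorem \ref{thm:stability} and \eqref{epseta}, there is a number $b=K'(p,N)\,\eta$ larger than both $\cA(u)$ and $\int_0^R\eps_u\,\d s$. Fix $x_0$ such that, with $B_s:=B_s(x_0)$,
\begin{equation}\label{inner}
\mm(\{u>t\}\cap B_{r(t)})\ge G(r(t)-b),\qquad\forall\,t\in T.
\end{equation}
The lower bound in \eqref{cone} is the Bishop-Gromov inequality. We prove the upper bound in four steps.

\smallskip\noindent\textsc{Step 1: an almost $1$-Lipschitz function}. For $\kappa>0$ let
\[
Y:=\{t\in T:\psi(t)\ge\kappa,\ e(t)<1\},\qquad Z:=(0,R)\setminus U^{-1}(Y).
\]
As $\kappa\downarrow0$, the set $Z$ decreases to $\{\eps_u=1\}$. So we can fix $\kappa$ with $|Z|<b$. The function $\zeta(t):=\int_{Y\cap(t,\infty)}\psi^{-1}\,\d\tau$ is Lipschitz and non-increasing. By \eqref{ac},
\[
\zeta(U(s))=|(0,s)\setminus Z|\in[s-b,s],\qquad0<s\le R.
\]
Let $f:=\zeta\circ u$. Then $|Df|\le1+h$, where $h:=(|Du|/\psi(u)-1)^+$ on $u^{-1}(Y)$ and $h:=0$ elsewhere. Equimeasurability and \eqref{excess} give
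\begin{gather}
\mm(\{f<s\})\le G(s+b)\qquad\text{if }s+b\le R,\label{fvol}\\
H(s):=\int_{\{f<s\}}h\,\d\mm\le\int_0^{R\wedge(s+b)}\eps_u(\sigma)\,\sigma^{N-1}\,\d\sigma.\label{Hbound}
\end{gather}
If $2b<s<R$, then $t:=U(s)\in T$ and $s-b\le r(t)\le s$, because $R_0<b$ and $U$ is not constant on any subinterval of $(0,R)$ of length $b$. Since $f\le s$ on $\{u>t\}$, \eqref{inner} gives
\begin{equation}\label{A0}
\mm(B_s\cap\{f\le s\})\ge G(s-2b).
\end{equation}

\noindent\textsc{Step 2: $f$ is rarely large on $B_s$}. For $s\ge b$ we have $H(4s)\le b(5s)^{N-1}$. So we can choose $C_1\ge4$ such that $2H(4s)<G(s-2b)$ for $C_1b\le s<R$. For these $s$ we claim that
\begin{equation}\label{rare}
\mm(B_s\cap\{f\ge4s\})\le2H(4s).
\end{equation}
Let $A_0:=B_s\cap\{f\le s\}$ and $A_1:=B_s\cap\{f\ge4s\}$. We may assume $\mm(A_1)>0$. The geodesics in (T1) have length at most $2s$, and $f\wedge4s$ increases by at least $3s$ along them. Hence
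\[
3s\le2s\Big(1+\frac{H(4s)}{\min\{\mm(A_0),\mm(A_1)\}}\Big).
\]
So the minimum is at most $2H(4s)$. By \eqref{A0} it is not $\mm(A_0)$, and \eqref{rare} follows.

\smallskip\noindent\textsc{Step 3: iteration}. Assume $R\ge9C_1b$, and set
\[
Q(s):=s^{-N}\int_{B_s}\big(f\wedge4s-\sfd_{x_0}\big)^+\d\mm.
\]
We show that $Q\le Cb$ on $[C_1b,R]$. For $s\in[C_1b,2C_1b)$, \eqref{fvol} and \eqref{rare} give $\mm(B_s)\le Cs^N$, and so $Q(s)\le Cb$.

Now let $C_1b\le s\le R/2$. Take $\pi$ from (T2) with $x=x_0$ and $A_1=B_{2s}$, and let $w:=f\wedge8s-\sfd_{x_0}$. Along these geodesics $\sfd_{x_0}$ grows at speed $|\dot\gamma|\le2s$. Therefore
\[
w^+(\gamma_1)\le w^+(\gamma_{1/2})+2s\int_{1/2}^1\big(h\chi_{\{f<8s\}}\big)(\gamma_t)\,\d t\qquad\text{for $\pi$-a.e.\ }\gamma.
\]
Integrating in $\pi$ and noting that $\gamma_{1/2}\in B_s$, we find
\[
\int_{B_{2s}}w^+\,\d\mm\le2^N\int_{B_s}w^+\,\d\mm+2^Ns\,H(8s).
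\]
Since $f\wedge8s\le f\wedge4s+4s\chi_{\{f\ge4s\}}$, this and \eqref{rare} give
\[
Q(2s)\le Q(s)+9s^{1-N}H(8s).
\]
We iterate along $s_i=2^is_0$, where $s_0\in[C_1b,2C_1b)$ is arbitrary. By \eqref{Hbound}, and because $N>1$,
\[
\sum_is_i^{1-N}H(8s_i)\le\int_0^R\eps_u(\sigma)\sum_{i:\,9s_i>\sigma}\Big(\frac\sigma{s_i}\Big)^{N-1}\d\sigma\le C\int_0^R\eps_u\,\d\sigma\le Cb.
\]
Thus $Q\le Cb$ on $[C_1b,R]$.

\smallskip\noindent\textsc{Step 4: conclusion}. Let $9C_1b\le s\le R$. By Fubini's theorem,
\[
\int_{s/2}^{3s/4}\mm(B_\sigma\cap\{f\ge\sigma\})\,\d\sigma\le s^NQ(s)\le Cbs^N.
\]
Together with \eqref{fvol}, this gives some $\sigma\in(s/2,3s/4)$ with
\[
\mm(B_\sigma)\le G(\sigma+b)+Cbs^{N-1}\le(1+Cb/s)\,G(\sigma).
\]
By the Bishop-Gromov inequality, $\mm(B_s)\le(1+Cb/s)G(s)$. This proves \eqref{cone}.

Let $t\in T$ and $s=r(t)$. If $s<9C_1b$, then \eqref{twosided} follows from the trivial bound $2\mu(t)$. Otherwise, the ball $B:=\{u_{x_0}>t\}$ has measure $G(s)$ and is contained in $B_s$. By \eqref{inner} and the volume bound,
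\[
\mm(\{u>t\}\triangle B)\le2\,\mm(\{u>t\}\setminus B_s)+2\,\mm(B_s\setminus B)\le Cbs^{N-1}\le C\frac bs\,\mu(t).
\]
This proves \eqref{twosided}.

For iii) we return to the original normalization. In setting (a) we have $\mu(t)/r(t)=g(r(t))/N$. Integrating \eqref{twosided} in $t$ and using \eqref{chain}, we get $\|u-u_{x_0}\|_{L^1}\le K\eta\|Du\|_{L^1}$. Let $\Delta$ be the fraction in \eqref{L1}. Every $\eps$ admissible in \eqref{eta} satisfies $\int_0^R\eps^2s^{N-1}\,\d s\le C\Delta$. As $N>2$, the Cauchy-Schwarz inequality gives
\[
\int_0^R\eps\,\d s\le\tau+C\Delta^{1/2}\tau^{1-N/2},\qquad\forall\,\tau>0.
\]
Optimizing in $\tau$ yields $\eta\le C\Delta^{1/N}$.
\end{proof}

\section{Optimality and counterexamples}
The examples for Theorem \ref{thm:optimal} have nested balls with moving centres as superlevel sets, as do the non-radial extremals in \cite{BZ,BF}.

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
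We may assume $\eta_U(\delta)>0$. Take $\eps$ admissible in \eqref{eta} with $a:=\int_0^R\eps\,\d s\ge\eta_U(\delta)/2$, and extend it by zero. Let $\xi(s):=\kappa\int_0^s\eps$, with $\kappa\in(0,1/2]$ to be chosen. The map $\Psi(y):=y+\xi(|y|)e_1$ is a bi-Lipschitz homeomorphism of $\R^n$ sending $B_s(0)$ onto $B_s(\xi(s)e_1)$. Thus $u:=U(|\Psi^{-1}|)$ belongs to $W^{1,p}(\R^n)$ and $u^*=U$.

At $y=s\vartheta$, $|\vartheta|=1$, the Jacobian of $\Psi$ is $1+\xi'(s)\vartheta_1$, and $|\nabla u|(\Psi(y))=|U'(s)|/(1+\xi'(s)\vartheta_1)$. Since $\vartheta_1$ has mean zero on the sphere,
\[
\delta(u)=\int_0^R|U'|^ps^{n-1}\int_{\mathbb S^{n-1}}\big((1+\xi'\vartheta_1)^{1-p}-1\big)\,\d\vartheta\,\d s\le C(p)\kappa^2\int_0^R\eps^2|U'|^p\,\d\omega.
\]
This is at most $\delta$ for a suitable $\kappa=\kappa(p)$.

Choose $s_1,s_2\in(0,R)$ with $\int_0^{s_i}\eps=ia/3$. Then $s_i\ge a/3$, and the balls $\{u>U(s_i)\}=B_{s_i}(\xi(s_i)e_1)$ have centres at distance $\kappa a/3$. Any $x_0\in\R^n$ is at distance at least $\kappa a/6$ from one of the two centres. For that index,
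\[
|\{u>U(s_i)\}\setminus B_{s_i}(x_0)|\ge c(n,p)\,a\,s_i^{n-1}.
\]
Since $G(s)-G(s-a')\le n\omega_ns^{n-1}a'$ for all $a'\ge0$, we conclude that $\cA(u)\ge c(n,p)\,a$.
\end{proof}

\begin{remark}[The exponent $1/N$]\label{rem:exponent}
Let $N\ge3$ be an integer and $\tau>0$ small. The convex set $\X_\tau:=\{x\in[0,\infty)^N:x_1+\dots+x_N\ge\tau\}$ with the Lebesgue measure is a $\CD(0,N)$ space with $\AVR=2^{-N}$. Let $u:=(1-|x|)^+$. For $\varrho=1-t\in(\tau,1)$ we have $r(t)^N=\varrho^N-c_0\tau^N$, where $c_0=c_0(N)\in(0,1)$. Hence $\psi(t)=(r(t)/\varrho)^{N-1}\ge1-(\tau/\varrho)^N$. It follows that
\[
\delta(u)=\int_{\{u>0\}}(1-\psi(u)^p)\,\d x\le C\tau^N\log\tfrac1\tau,\qquad\omega(\{s\in(0,R):|U'(s)|\le\tfrac12\})\le C\tau^N.
\]

On the other hand, let $\varrho\in(\frac12,1)$ and let $B$ be any ball centred at $x_0$. The part of $B\triangle B_\varrho(0)$ in $[0,\infty)^N\setminus B_{1/4}(0)$ has volume at least $c\min\{|x_0|,1\}$. Indeed, if $B$ is close to $B_\varrho(0)$, then $\partial B$ is the radial graph of $\varrho'+x_0\cdot\vartheta+O(|x_0|^2)$, and $1,\vartheta_1,\dots,\vartheta_N$ are linearly independent on the spherical part of the orthant. Otherwise the bound follows by compactness.

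Every $x_0\in\X_\tau$ has $|x_0|\ge\tau/\sqrt N$, so $\|u-u_{x_0}\|_{L^1}\ge c\tau$. Since $R$ and $\|Du\|_{L^1}$ are of order one, \eqref{L1} fails for any larger exponent, even with $\lambda=1/2$.\fr
\end{remark}

\begin{remark}[No two-sided estimate in general]\label{rem:onesided}
Let $w_\tau\colon\R^2\to[0,1]$ be continuous, equal to $1$ on the grid $\{x_1\in\tau\mathbb Z\}\cup\{x_2\in\tau\mathbb Z\}$, and zero at distance more than $\tau^2$ from it. Let $\sfd_\tau$ be the length distance of the norms $\frac12w_\tau(x)\|v\|_1+(1-w_\tau(x))|v|$, and let $\mm$ be the Lebesgue measure. Then
\[
\tfrac12\|x-y\|_1\le\sfd_\tau(x,y)\le\min\big\{|x-y|,\ \tfrac12\|x-y\|_1+C\tau\big\}.
\]
These geodesic spaces are uniformly bi-Lipschitz to the plane. They satisfy \eqref{iso} with $g(s)=2\pi s$, since shortening distances increases perimeters.

For $u=(1-|x|)^+$ we have $u^*(s)=(1-s)^+$ and $\delta(u)=O(\tau)$, so $\eta_{u^*}(\delta(u))\to0$ as $\tau\to0$. But the superlevel sets of $u$ are discs, while the balls of $\sfd_\tau$ converge to squares. So $\inf_{x_0}\|u-u_{x_0}\|_{L^1}$ stays away from zero. Thus \eqref{twosided} does not follow from \eqref{iso}, even together with uniform doubling and Poincar\'e conditions.\fr
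\end{remark}

\begin{remark}[Flat tops]\label{rem:top}
Let $N>1$ and $g(s)=Ns^{N-1}$. Take the half-line $[1,\infty)$ with density $Nx^{N-1}$, and attach to the point $1$ two segments of length $1/(2N)$ and density $N$. This tree satisfies (SL).

Consider a set of positive finite measure and finite perimeter. Let $x$ be the essential supremum of its part on the half-line, with $x=1$ if that part is negligible. Its measure is at most $x^N$ and its perimeter is at least $Nx^{N-1}$, so \eqref{iso} holds.

Let $u=1$ on the two segments and $u=(2-x)^+$ on the half-line. Then $u^*(s)=1\wedge(2-s)^+$, $\delta(u)=0$, and $(u^*)'\ne0$ on $(R_0,R)=(1,2)$. Yet $u$ is not a function of the distance from any point. So the interval $(0,R)$ in Theorem \ref{thm:equality} ii) cannot be replaced by $(R_0,R)$.\fr
\end{remark}

\end{document}
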